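\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\df}{def}
\newcommand{\bG}{\mathbf G}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\I}{\breve{\mathcal I}}
\newcommand{\tW}{\tilde W}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\varepsilon}
\def\l{\lambda}
\def\s{\sigma}
\def\o{\omega^\vee}
\def\i{^{-1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension of $X(\mu,b)$ for singular $\mu$]{Dimension of the affine Deligne-Lusztig variety $X(\mu,b)$ for singular $\mu$}
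\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Deligne-Lusztig varieties, admissible sets}
\subjclass[2010]{20G25, 11G25, 20F55}

\begin{abstract}
The dimension formula of He and Yu for the union $X(\mu,b)$ of affine Deligne-Lusztig varieties requires $\mu$ to be regular. For $\Sp_{2n}$ we prove an explicit formula that holds for every $\mu$, when $b$ is basic or far enough below $\mu$. For all split quasi-simple groups, we show that the formula of He and Yu needs the positivity of $\mu$ on at most two simple roots, and we enlarge its range in $b$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\bG$ be a split quasi-simple group over a nonarchimedean local field $F$. Let $\breve F$ be the completed maximal unramified extension of $F$, with Frobenius $\s$, and let $\I$ be the standard Iwahori subgroup of $\breve G=\bG(\breve F)$. For $b\in\breve G$, an element $w$ of the Iwahori-Weyl group and a dominant cocharacter $\mu$, Rapoport \cite{Ra} defined
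\[
X_w(b)=\{g\I\in\breve G/\I;\ g\i b\s(g)\in\I\dot w\I\},\qquad X(\mu,b)=\bigsqcup_{w\in\Adm(\mu)}X_w(b).
\]
The varieties $X(\mu,b)$ govern the Newton strata of Shimura varieties and of moduli spaces of shtukas at Iwahori level. The cocharacters coming from Shimura varieties are usually singular.

The analogous variety in the affine Grassmannian has dimension $\<\mu-\nu_b,\rho\>-\frac12\df(b)$, see \cite{GHKR,Vi}. So for nonempty $X(\mu,b)$ we write
\[
\dim X(\mu,b)=\<\mu-\nu_b,\rho\>-\tfrac12\df(b)+c(\mu,b),
\]
and the problem is to determine $c(\mu,b)$.

\subsection{Previous results}
By \cite{He-KR}, $X(\mu,b)$ is nonempty exactly when $[b]\in B(\bG,\mu)$. Let $\ell_R$ denote the reflection length and put
\[
c_\bG=\tfrac12(\ell(w_0)-\ell_R(w_0)).
\]
He and Yu \cite{HY} proved that $c(\mu,b)=c_\bG$ if $\mu$ is superregular and $\mu\ge\nu_b+2\rho^\vee$. They also treated quasi-split groups. Sadhukhan \cite[Theorem C]{Sa} weakened ``superregular'' to ``regular''. The formula can fail for singular $\mu$, see \cite[Remark 6.2]{HY}. Results for special singular $\mu$ include those of G\"ortz and Yu \cite{GY} in the Siegel case and those of G\"ortz, He and Nie \cite{GHN} in the fully Hodge-Newton decomposable cases.

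\subsection{Main results}
Our first result has no regularity assumption. A dominant cocharacter of $\Sp_{2n}$ is a sequence of integers $\mu_1\ge\dots\ge\mu_n\ge0$. We write $|\mu|=\sum_i\mu_i$ and $x_+=\max(x,0)$.

\begin{theorem}[Theorem \ref{mainC}]\label{A}
Let $\bG=\Sp_{2n}$ with $n\ge2$, and let $\mu$ be any dominant cocharacter. Suppose that $b$ is basic or that $\mu\ge\nu_b+2\rho^\vee$. Then
\[
\dim X(\mu,b)=\<\mu-\nu_b,\rho\>-\tfrac12\df(b)+c(\mu),
\]
where
\[
c(\mu)=\max_{0\le h\le\min(n,|\mu|)}\Bigl\{\frac{h(2n-1-h)}2-\sum_{k=1}^n(h-2k-\mu_{k+1}-\dots-\mu_n)_+\Bigr\}
\]
and $h$ runs over integers.
\end{theorem}

In particular, the formula of He and Yu, which reads $c(\mu)=\binom n2$, is true if and only if $\sum_i\min(\mu_i,2)\ge n-1$. By contrast, $c(k,0,\dots,0)=\lfloor n^2/3\rfloor$ for all $k\ge 2n/3$.

Our second result concerns all types. Define $\g_\bG$ by the following table, where the fundamental coweights $\o_i$ are labelled as in Bourbaki and $\g_\bG=0$ in type $A_1$.
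\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c||c|c||c|c|}\hline
\text{Type}&\g_\bG&\text{Type}&\g_\bG&\text{Type}&\g_\bG\\ \hline
A_{2m-1}&\o_{m-1}+\o_{m+1}&D_{2m}&\o_{2m-2}&E_8&\o_4-\o_1-\o_8\\
A_{2m}&\o_m+\o_{m+1}&D_{2m+1}&\o_{2m}+\o_{2m+1}&F_4&\o_3-\o_1\\
B_n&\o_{2\lfloor n/2\rfloor}&E_6&\o_3+\o_5-\o_2&G_2&\o_2\\
C_n&\o_{n-1}&E_7&\o_4-\o_1&&\\ \hline
\end{array}
\]

\begin{theorem}[Theorem \ref{mainG}]\label{B}
Suppose that $\mu-\g_\bG$ is dominant. Let $[b]\in B(\bG,\mu)$ with $\mu\ge\nu_b+\g_\bG$. Then
\[
\dim X(\mu,b)=\<\mu-\nu_b,\rho\>-\tfrac12\df(b)+\tfrac12(\ell(w_0)-\ell_R(w_0)).
\]
\end{theorem}

The assumption on $\mu$ says that $\mu$ is positive on at most two specified simple roots. Moreover $\g_\bG\le2\rho^\vee$. So Theorem \ref{B} weakens both hypotheses of \cite[Theorem 1.1]{HY} and \cite[Theorem C]{Sa}. In \S\ref{sharp} we discuss the sharpness of the new hypotheses, and for $\SL_n$ we determine all $\mu$ for which the formula holds for some $b$.

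The general problem remains open. We do not compute $c(\mu,b)$ for all $b$ close to $\mu$. Outside $\Sp_{2n}$ we do not treat all singular $\mu$; in particular the Siegel cocharacter, which does not come from $\Sp_{2n}$, is not covered.

\subsection{Strategy}
In \cite{HY} and \cite{Sa}, the answer is the maximum of the virtual dimension over $\Adm(\mu)$. For singular $\mu$ this maximum can be too large, so a different upper bound is needed.

In \S\ref{sec:mono} we deduce from purity that $c(\mu,b)$ can only grow as $b$ decreases. It then suffices to prove an upper bound for $b=1$ and a lower bound for one translation $b=t^\l$. In \S\ref{sec:fold} we bound $\dim X_w(1)$ in terms of the directions of the hyperplanes separating $w$ from the base alcove. In \S\ref{sec:C} we maximize this bound over the admissible sets of type $C$. For this we view an affine signed permutation as a family of arcs on a circle. The number $h$ in Theorem \ref{A} is the largest number of arcs passing through one point. The theorems are proved in \S\ref{sec:main}.

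\section{Preliminary}

\subsection{Notations}
Let $T$ be a split maximal torus, $\Phi\supset\Phi^+$ the roots and positive roots, and $\rho$, $\rho^\vee$ the half sums of the positive roots and coroots. Let $W_0$ be the Weyl group, with longest element $w_0$, and let $\tW=X_*(T)\rtimes W_0$. The base alcove $\fa$ lies in the dominant chamber, and $t^\l$ acts as the translation by $\l$. The image of $w\in\tW$ in $W_0$ is denoted by $\bar w$. We put $[P]=1$ if a statement $P$ is true and $[P]=0$ otherwise.

For a $\s$-conjugacy class $[b]$, let $\nu_b$ be its dominant Newton point and $\df(b)$ its defect. We write $[b']\le[b]$ if the Kottwitz invariants agree and $\nu_{b'}\le\nu_b$. Then $B(\bG,\mu)=\{[b];[b]\le[t^\mu]\}$. The number $\dim X_w(b)$ is determined by the Deligne-Lusztig reduction in $\tW$ and does not depend on $F$, see \cite[Theorem 6.1]{He14} and \cite[\S2]{He-CDM}. We therefore assume that $F$ has equal characteristic.

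By \cite[Lemma 2]{Ca}, $\ell_R(y)$ is the codimension of the fixed space of $y\in W_0$. It follows by induction that any shortest factorization of an involution $y$ into reflections uses pairwise orthogonal roots which are negated by $y$.

\subsection{Admissible sets}\label{adm}
Recall that $\Adm(\mu)=\{w;\ w\le t^{x(\mu)}\text{ for some }x\in W_0\}$. It increases with $\mu$.

The quantum Bruhat graph has vertex set $W_0$. For $\a\in\Phi^+$, there is an edge $x\to xs_\a$ of weight $0$ if $\ell(xs_\a)=\ell(x)+1$, and one of weight $\a^\vee$ if $\ell(xs_\a)=\ell(x)+1-\<\a^\vee,2\rho\>$. Let $d_\Gamma(x,z)$ and $\wt(x,z)$ be the length and the weight of a shortest path from $x$ to $z$. Every path from $x$ to $z$ has weight $\ge\wt(x,z)$, see \cite[\S3.1]{HY}.

Write $w=xt^\l z\i$ with $x,z\in W_0$, $\l$ dominant and $t^\l z\i$ minimal in $W_0w$. Then $\ell(w)=\<\l+\wt(x,z),2\rho\>-d_\Gamma(x,z)$, see \cite[\S4.2]{HY}. By \cite[Proposition 4.12]{Sch},
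\begin{equation}\label{crit}
w\in\Adm(\mu)\iff\mu-\l-\wt(x,z)\text{ is a sum of positive coroots}.
\end{equation}
In particular, for $w\in\Adm(\mu)$,
\begin{equation}\label{len}
\ell(w)\le\<\mu,2\rho\>-d_\Gamma(x,z)\le\<\mu,2\rho\>-\ell_R(\bar w).
\end{equation}

\subsection{Two estimates}
Put $\eta(w)=z\i x$, a conjugate of $\bar w$. By \cite[Corollary 10.4]{He14}, the dimension is bounded by the virtual dimension:
\begin{equation}\label{vir}
\dim X_w(b)\le\tfrac12\bigl(\ell(w)+\ell(\eta(w))-\df(b)\bigr)-\<\nu_b,\rho\>.
\end{equation}
Hence the upper bound of \cite{HY} is valid for all $\mu$.

\begin{lemma}\label{upper}
For any $[b]\in B(\bG,\mu)$, we have $c(\mu,b)\le c_\bG$.
\end{lemma}
\begin{proof}
By \eqref{len} and \eqref{vir}, $2c(\mu,b)\le\ell(\eta)-\ell_R(\eta)$ for some $\eta=w_0u\in W_0$. Now $\ell(\eta)=\ell(w_0)-\ell(u)$ and $\ell_R(\eta)\ge\ell_R(w_0)-\ell(u)$.
\end{proof}

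The Newton strata in $\I\dot w\I$ are stable under a congruence subgroup of $\I$, so they have dimensions and irreducible components. We normalize $\dim\I\dot w\I=\ell(w)$. By \cite[Theorem 2.23]{He-CDM},
\begin{equation}\label{newton}
\dim([b]\cap\I\dot w\I)=\dim X_w(b)+\<\nu_b,2\rho\>.
\end{equation}

\begin{lemma}\label{lower}
Let $x\in W_0$, let $\l$ be dominant and let $d\in\tW$. If $w=d\i xt^\l d$ has length $\ell(xt^\l)+2\ell(d)$, then $\dim X_w(t^\l)\ge\ell(x)+\ell(d)$.
\end{lemma}
\begin{proof}
The generic class of $\I xt^\l\I$ is $\le[t^\l]$ by Mazur's inequality, and it is $\ge[t^\l]$ because $t^\l\le xt^\l$. So \eqref{newton} gives $\dim X_{xt^\l}(t^\l)=\ell(x)$. A conjugation by a simple reflection that raises the length by $2$ raises the dimension by at least $1$, by \cite[Proposition 4.2]{He14}.
\end{proof}

\section{Comparison of different $\s$-conjugacy classes}\label{sec:mono}

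The use of purity in the next proof follows \cite{HV} and \cite{MV}.

\begin{proposition}\label{mono}
If $[b']\le[b]$ in $B(\bG,\mu)$, then $c(\mu,b')\ge c(\mu,b)$.
\end{proposition}
\begin{proof}
Let $Z$ be the closure of an irreducible component of maximal dimension of $[b]\cap\I\Adm(\mu)\I$. It is contained in $\I\Adm(\mu)\I$ and is stable under $\s$-conjugation by the connected group $\I$. We show that

(a) $Z$ meets $[b']$.

There is a straight element $x\in\tW$ with $\dot x\in[b]$, and $\I\dot x\I$ is a single $\s$-conjugacy class under $\I$, see \cite[Theorem 3.7 and Proposition 4.5]{He14}. By \cite[Theorem B and \S3]{He-KR}, there is $x'\le x$ with $\dot x'\in[b']$. Choose a closure $S$ of an $\I$-double coset such that $Z'=\bigcup_{g\in S}gZ\s(g)\i$ contains $\dot x$. The set $Z'$ is the projection of the closed set
\[
\{(g\I,y)\in S/\I\times\breve G;\ g\i y\s(g)\in Z\},
\]
and $S/\I$ is projective. So $Z'$ is closed. It is also stable under $\s$-conjugation by $\I$. Thus it contains the closure of $\I\dot x\I$, and in particular $\dot x'$. This proves (a).

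Fix $y\in Z\cap[b']$. By purity \cite[Theorem 7.4 and Corollary 7.5]{HV}, in an irreducible family the complement of the generic Newton stratum is empty or pure of codimension one. Hence there are irreducible closed sets $Z=Z_0\supset\dots\supset Z_m\ni y$, each of codimension one in the previous one, whose generic classes decrease strictly from $[b]$ to $[b']$. By Chai's formula for the length of maximal chains (\cite[Theorem 7.4]{Ch}, see also \cite[\S3]{MV}),
\[
m\le\<\nu_b-\nu_{b'},\rho\>+\tfrac12(\df(b')-\df(b)).
\]
By \eqref{newton}, $\dim X(\mu,b')+\<\nu_{b'},2\rho\>\ge\dim X(\mu,b)+\<\nu_b,2\rho\>-m$. The two inequalities give the statement.
\end{proof}

\section{A substitute for the virtual dimension}\label{sec:fold}

Let $w\in\tW$ and $p\in\fa$. Define
\begin{gather*}
\Psi_w=\{\a\in\Phi;\ \<p,\a\><k<\<w(p),\a\>\text{ for some }k\in\BZ\},\\
\psi(w)=\sharp\{\a\in\Psi_w;\ \bar w\a\notin\Psi_w\}.
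\end{gather*}
The set $\Psi_w$ lies in an open half space. It is closed: a root which is the sum of two elements of $\Psi_w$ lies in $\Psi_w$. The idea of counting directions of hyperplanes appears in Guilhot's bound \cite{Gu} on the structure constants of affine Hecke algebras.

\begin{proposition}\label{fold}
We have $\dim X_w(1)\le\frac12(\ell(w)+\psi(w))$.
\end{proposition}
\begin{proof}
We may assume that $X_w(1)\ne\emptyset$. Let $H_1,\dots,H_l$ be the hyperplanes crossed by a minimal gallery from $\fa$ to $w\fa$. Let $r_j$ be the reflection in $H_j$ and let $\b_j\in\Psi_w$ be the root which is constant on $H_j$.

By \cite[Theorem 6.3.1]{GHKR}, $\dim X_w(1)$ is the maximum of the dimensions of $\I\dot w\I/\I\cap U(\breve F)\I/\I$, where $U$ runs over the unipotent radicals of the Borel subgroups containing $T$. Such an intersection is decomposed according to folded galleries from $\fa$ to $\fa$, see \cite[\S6.1]{GHKR}. Explicitly, for a positive system $\Phi'$ determined by $U$, the pieces are indexed by the sequences $j_1<\dots<j_m$ with
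\[
r_{j_1}\cdots r_{j_m}w=1\quad\text{and}\quad u_{k-1}\b_{j_k}\in\Phi'\text{ for all }k,\qquad\text{where }u_k=s_{\b_{j_1}}\cdots s_{\b_{j_k}}.
\]
Each of the $m$ folds contributes $1$ to the dimension of the piece. Each of the $l-m$ crossings contributes $1$ or $0$, according to its direction with respect to $\Phi'$. As the folded gallery is closed, the two directions occur equally often. So the piece has dimension $\frac12(l+m)$, and it remains to prove $m\le\psi(w)$.

For $u\in W_0$ put $N(u)=\sharp\{\a\in\Psi_w;\ u\a\in\Phi'\}$. We show that

(a) if $\b\in\Psi_w$ and $u\b\in\Phi'$, then $N(us_\b)<N(u)$.

The $s_\b$-stable set $\Psi_w\cap s_\b\Psi_w$ contributes equally to both numbers. Let $\a\in\Psi_w$ with $s_\b\a\notin\Psi_w$. Since $\Psi_w$ is closed, $\<\b^\vee,\a\>>0$. So if $us_\b\a=u\a-\<\b^\vee,\a\>u\b$ lies in $\Phi'$, then so does $u\a$. Finally, $\a=\b$ contributes to $N(u)$ only. This proves (a).

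As $u_m=\bar w\i$, we get
\[
m\le N(1)-N(\bar w\i)=\sharp(\Psi_w\cap\Phi')-\sharp(\bar w\i\Psi_w\cap\Phi')\le\psi(w).\qedhere
\]
\end{proof}

\section{Admissible sets of type $C$}\label{sec:C}

\subsection{Arcs}
In this section $\bG=\Sp_{2n}$. We have $X_*(T)=\BZ^n$. The positive roots are $\e_i-\e_j$ for $i<j$ and $\e_i+\e_j$ for $i\le j$, and $\fa=\{\frac12>x_1>\dots>x_n>0\}$. For $R\subset\{1,\dots,n\}$, let $\Phi_R$ be the subsystem of type $C$ on the coordinates in $R$. Put $\mu(k)=\mu_1+\dots+\mu_k$. Then $\<\mu,\rho\>=\sum_{k=1}^n\mu(k)$, and $\nu\le\mu$ means that $\nu(k)\le\mu(k)$ for all $k$.

We say that a pair of points $(p,q)$ \emph{represents} $w\in\tW$ if $p\in d\fa$ and $q=g(p)$, where $d\in\tW$ and $g=dwd\i$. Then $\ell(w)$ is the number of root hyperplanes between $p$ and $q$. The number $\psi(w)$ may be computed with $(p,q,\bar g)$ in place of a point of $\fa$, its image under $w$, and $\bar w$. For a real number $t$ which is \emph{generic}, i.e., not congruent to any $\pm p_i$ modulo $\BZ$, define $2n$ integers
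\[
\delta_{\pm i}(t)=\lfloor\pm q_i-t\rfloor-\lfloor\pm p_i-t\rfloor.
\]
They are only permuted when $\tW$ acts on $(p,q)$. We have $\delta_{-i}(t)=-\delta_i(-t)$. If $p_i\le q_i$, then $\delta_i(t)$ is the number of times that the arc $[p_i,q_i]$ passes through $t\in\mathbb R/\BZ$. Any two values of a function $\delta_{\pm i}$ differ by at most $1$.

Haines and Ng\^o \cite[Proposition 5]{HN} proved that $w\in\Adm(\mu)$ if and only if $w$ moves each vertex of the base alcove of $\mathrm{GL}_{2n}$ by a vector in the convex hull of the $S_{2n}$-orbit of $(\mu,-\mu)$. For $p\in\fa$ these vertices are the vectors $(\lfloor\pm p_i-t\rfloor)$. By the symmetry $t\mapsto-t$, their result takes the following form.

\begin{proposition}[Haines-Ng\^o]\label{HN}
We have $w\in\Adm(\mu)$ if and only if, for every generic $t$ and every $k\le n$, any $k$ of the numbers $\delta_{\pm i}(t)$ have sum at most $\mu(k)$.
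\end{proposition}

Let $h(w)$ be the maximum over generic $t$ of the number of positive $\delta_{\pm i}(t)$. For $0\le h\le\min(n,|\mu|)$, define $\mu^h$ by
\[
\mu^h(k)=\min\{\mu(k),\,|\mu|-h+2k\}.
\]
This function of $k$ is concave, nondecreasing and zero at $k=0$. So $\mu^h$ is dominant. We have $\mu^h\le\mu$ and $|\mu^h|=|\mu|$. The constant in Theorem \ref{A} is
\begin{equation}\label{cmu}
c(\mu)=\max_h\bigl\{\tfrac12h(2n-1-h)-\<\mu-\mu^h,\rho\>\bigr\}.
\end{equation}

\begin{lemma}\label{trunc}
Let $w\in\Adm(\mu)$ and $h=h(w)$. Then $h\le\min(n,|\mu|)$ and $w\in\Adm(\mu^h)$.
\end{lemma}
\begin{proof}
Suppose that $h$ of the $\delta_{\pm i}(t_0)$ are positive. At most one of $\delta_i(t_0)$ and $\delta_{-i}(t_0)$ is positive, so $h\le n$. The positive numbers have sum at most $|\mu|$, so $h\le|\mu|$. Any $k$ of the $\delta_{\pm i}(t_0)$ omit at least $h-k$ positive ones, so their sum is at most $|\mu|-h+k$. Replacing $t_0$ by $t$ increases this sum by at most $k$. Now apply Proposition \ref{HN}.
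\end{proof}

\subsection{The key inequality}

\begin{proposition}\label{key}
Let $w\in\tW$ and $h=h(w)$. Then $\psi(w)-\ell_R(\bar w)\le h(2n-1-h)$.
\end{proposition}

We will lengthen the arcs until they cover the circle evenly. The next lemma deals with that situation.

\begin{lemma}\label{even}
Let $(p,q)$ represent an element $v$ of the affine Weyl group of type $C_r$. Suppose that $0\le q_i-p_i<1$ and $q_i\equiv p_{\pi(i)}\bmod\BZ$ for all $i$, where $\pi$ is a permutation. Let $s=\sum_i(q_i-p_i)$. Then $\ell(v)\le s(2r-s)$.
\end{lemma}
\begin{proof}
Each arc ends where an arc begins. So $\sum_{i>0}\delta_i(t)$ is constant, and equal to its mean value $s$. Each term is $0$ or $1$. By Proposition \ref{HN}, $v\in\Adm(1^s,0^{r-s})$. So $\ell(v)\le s(2r+1-s)-\ell_R(\pi)$ by \eqref{len}. The arcs in an $l$-cycle of $\pi$ have integral total length, which is therefore at most $l-1$. Hence $s\le\ell_R(\pi)$.
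\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
After changing the signs of some coordinates, we may represent $w$ by a pair $(p,q)$ with $q=g(p)$ and $p_i\le q_i$ for all $i$. Put $f=n-h$.

\emph{Step 1: lengthening the arcs.} Call $R\subset\{1,\dots,n\}$ good if $\sum_{i\in R}\delta_i(t)\le\sharp R-f$ for all generic $t$. An arc of length $\ge1$ passes through every $t$, so the set of all $i$ with $q_i-p_i<1$ is good. Let $R$ be a minimal good set. Put $r=\sharp R$ and $s=r-f\ge0$. We show that

(a) there are $\hat q_i\ge q_i$, for $i\in R$, such that $(p_i,\hat q_i)_{i\in R}$ satisfies the assumptions of Lemma \ref{even} with this $s$, and $\lfloor\hat q_i-\hat q_j\rfloor=\lfloor q_i-q_j\rfloor$ for all $i,j\in R$.

We may assume $R\ne\emptyset$. List $\bigcup_{i\in R}(p_i+\BZ)$ and $\bigcup_{i\in R}(q_i+\BZ)$ as increasing sequences $(P_j)_{j\in\BZ}$ and $(Q_j)_{j\in\BZ}$. We can index them so that
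\[
\sum_{i\in R}\delta_i(t)=\max\{j;P_j<t\}-\max\{j;Q_j<t\}.
\]
As this is at most $s$, we have $Q_j\le P_{j+s}$. The map $\varphi:Q_j\mapsto P_{j+s}$ is increasing and commutes with the translation by $1$. Put $\hat q_i=\varphi(q_i)$. The arcs $[p_i,\hat q_i]$ pass through each generic $t$ exactly $s$ times in total. If one of them had length $\ge1$, then removing its index from $R$ would leave a good set. So all of them have length $<1$, and (a) is proved.

\emph{Step 2: comparing the two families.} For $\a\in\Phi^+$, let $\chi(\a)=1$ if $\a$ or $-\a$ is counted in $\psi(w)$, and let $\chi(\a)=0$ otherwise. For $\a\in\Phi_R$, let $m(\a)$ be the number of integers between $\<p,\a\>$ and $\<\hat q,\a\>$. For $\a\notin\Phi_R$, let $m(\a)=1$. By (a), $\chi\le m$. Moreover
\[
\sum_{\a>0}\chi(\a)=\psi(w),\qquad\sum_{\a>0}m(\a)=n^2-r^2+L,
\]
where $L$ is the length of the element represented by $(p_i,\hat q_i)_{i\in R}$.

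Let $K$ be the set of $i$ such that either $i\notin R$, or $i\in R$ and $[p_i,\hat q_i]$ contains an integer. Then $\sharp K=n-r+s=n-f$. After translating the coordinates by integers, we have $p_i<0<\hat q_i$ for $i\in K\cap R$.

Call a cycle of the signed permutation $\bar g$ positive if $\bar g$ fixes a nonzero vector supported on it. There are $n-\ell_R(\bar w)$ positive cycles. So at least $n-\ell_R(\bar w)-f$ of them are contained in $K$. We show that for each such cycle $C\subset K$, one of the following holds:

(b1) $\chi(\a)<m(\a)$ for some positive $\a\in\Phi_C$;

(b2) there are $i,j\in C\cap R$ with $p_i<p_j<0<\hat q_i<\hat q_j<p_i+1$.

Suppose that $\chi=1$ on all positive roots of $\Phi_C$. Then the counted roots of $\Phi_C$ form a positive system, which $\bar g$ sends to its negative. So $\bar g=-1$ on the coordinates in $C$, which is impossible for a positive cycle. Hence $\chi(\a)=0$ for some positive $\a\in\Phi_C$. If $m(\a)>0$, then (b1) holds.

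Otherwise $\a\in\Phi_{C\cap R}$ and $m(\a)=0$. For $i,j\in C\cap R$ we have $m(\e_i+\e_j)>0$. So $\a=\pm(\e_i-\e_j)$ with $p_i<p_j<0<\hat q_i<\hat q_j$. If $\hat q_j<p_i+1$, then (b2) holds. If not, then $p_i<-\frac12$ or $\hat q_j>\frac12$. Then $m(2\e_i)\ge2$ or $m(2\e_j)\ge2$, and (b1) holds.

\emph{Step 3: conclusion.} For each cycle satisfying (b2), exchange $\hat q_i$ and $\hat q_j$. This reflects $\hat q$ in a hyperplane that does not separate it from $p$, so it increases $L$. The assumptions of Lemma \ref{even} are preserved, and different cycles involve disjoint coordinates. Therefore $L$ plus the number of these cycles is at most $s(2r-s)=r^2-f^2$. Each remaining positive cycle in $K$ contributes at least $1$ to $\sum(m-\chi)$. Thus
\[
\psi(w)\le n^2-f^2-(n-\ell_R(\bar w)-f)=h(2n-1-h)+\ell_R(\bar w).\qedhere
\]
\end{proof}

\subsection{Explicit construction}

\begin{proposition}\label{constr}
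Let $\mu$ be dominant, $h=\min\{n,\sum_i\min(\mu_i,2)\}$ and $\l_i=(\mu_i-2)_+$. Then $c(\mu,t^\l)\ge\frac12h(2n-1-h)$.
\end{proposition}
\begin{proof}
Let $a=\sharp\{i;\mu_i\ge2\}$, $k=\sharp\{i;\mu_i\ge1\}$ and $m=h-k$. Then $0\le m\le a$ and $(a-m)(n-h)=0$. Choose
\[
1>p_1>\dots>p_a>\tfrac12>p_{a+1}>\dots>p_n>0
\]
so that, with $u_0=0$ and $u_i=1-p_i$ for $1\le i\le a$, we have
\[
u_{a+k-j}<p_j<u_{a+k-j+1}\quad\text{for }k<j\le h,
\]
while $p_j$ is larger than $u_1,\dots,u_a$ for $a<j\le k$ and smaller than them for $j>h$. Let $d\fa$ be the alcove containing $p$. Let $x\in W_0$ change the signs of the first $h$ coordinates, so $\ell(x)=h(2n-h)$. Put $g=xt^\l$ and $w=d\i gd$.

We first show that $w\in\Adm(\mu)$, using the pair $(p,g(p))$ and $|t|\le\frac12$. The only numbers $\delta_{\pm i}(t)$ that can be positive are
\[
\delta_{-i}(t)=\begin{cases}\mu_i-[\,|t|<u_i\,],&i\le a;\\ [\,|t|<p_i\,],&a<i\le h.\end{cases}
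\]
They are at most $\mu_i$ for $i\le k$ and at most $1$ for $i>k$. So for $j\le k$, any $j$ of them have sum at most $\mu(j)$. For $k<j\le h$, the inequality $|t|<p_j$ implies $|t|<u_{a+k-j+1}$. So their total is at most $|\mu|$. By Proposition \ref{HN}, $w\in\Adm(\mu)$.

The hyperplanes between $d\fa$ and $\fa$ are $\{\e_i+\e_j=1\}$ for the pairs $i\le j$ with $p_i+p_j>1$. These pairs have $i\le a$ and $j\le h$. The hyperplanes between $g\fa$ and $gd\fa$ are their images $\{\e_i+\e_j=-1-\l_i-\l_j\}$. The parallel hyperplanes between $\fa$ and $g\fa$ have levels $0,-1,\dots,-\l_i-\l_j$. No hyperplane occurs twice, so $\ell(w)=\ell(g)+2\ell(d)$.

Counting the pairs and using $(a-m)(n-h)=0$, we obtain
\begin{align*}
\ell(d)&=ah-\binom a2-\binom{m+1}2=\sum_{i\le a}(n+1-i)-\sum_{k<i\le h}(n+1-i)\\
&=\<\mu-\l,\rho\>-\tfrac12h(2n+1-h).
\end{align*}
By Lemma \ref{lower}, $\dim X_w(t^\l)\ge\ell(x)+\ell(d)=\<\mu-\l,\rho\>+\frac12h(2n-1-h)$.
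\end{proof}

\section{The main results}\label{sec:main}

\subsection{Symplectic groups}

\begin{theorem}\label{mainC}
Let $\bG=\Sp_{2n}$, let $\mu$ be dominant and let $[b]\in B(\bG,\mu)$. Then $c(\mu,b)\le c(\mu)$. Equality holds if
\[\tag{$*$}
\nu_b(k)\le\min\Bigl\{\sum_{i\le k}(\mu_i-2)_+,\ (|\mu|-n)_+\Bigr\}\quad\text{for }1\le k\le n.
\]
\end{theorem}

Condition $(*)$ holds for basic $b$, since then $\nu_b=0$. For $n\ge2$ it also holds when $\mu\ge\nu_b+2\rho^\vee$, since then $\nu_b(k)\le\mu(k)-k(2n-k)$ and $k(2n-k)\ge\max(2k,n)$. So Theorem \ref{mainC} contains Theorem \ref{A}.

\begin{proof}
Let $w\in\Adm(\mu)$ and $h=h(w)$. By Lemma \ref{trunc} and \eqref{len}, $\ell(w)\le\<\mu^h,2\rho\>-\ell_R(\bar w)$. By Propositions \ref{fold} and \ref{key},
\[
\dim X_w(1)\le\tfrac12(\ell(w)+\psi(w))\le\<\mu^h,\rho\>+\tfrac12h(2n-1-h).
\]
Hence $c(\mu,b)\le c(\mu,1)\le c(\mu)$ by Proposition \ref{mono} and \eqref{cmu}.

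Now let $h$ attain the maximum in \eqref{cmu}. Put $\mu'=\mu^h$ and $\l_i=(\mu'_i-2)_+$. With $a=\sharp\{i;\mu_i'\ge2\}$, we have $\sum_i\min(\mu'_i,2)=2a+|\mu|-\mu'(a)\ge h$. The function $h(2n-1-h)$ is nondecreasing on $\{0,\dots,n\}$. So Proposition \ref{constr} gives $c(\mu',t^\l)\ge\frac12h(2n-1-h)$. As $X(\mu',t^\l)\subset X(\mu,t^\l)$, we get $c(\mu,t^\l)\ge c(\mu)$. Finally,
\[
\l(k)=\max_{0\le j\le k}(\mu'(j)-2j)=\min\Bigl\{\sum_{i\le k}(\mu_i-2)_+,\ |\mu|-h\Bigr\}.
\]
So $(*)$ implies $[b]\le[t^\l]$, and $c(\mu,b)\ge c(\mu)$ by Proposition \ref{mono}.
\end{proof}

\begin{remark}
(1) We have $\mu^h=\mu$ exactly when $h\le\sum_i\min(\mu_i,2)$, and $\frac12h(2n-1-h)=\binom n2$ exactly when $h\in\{n-1,n\}$. This gives the criterion stated after Theorem \ref{A}.

(2) For $\mu=(k,0,\dots,0)$, the expression in \eqref{cmu} is $\frac12h(2n-1-h)-\lfloor(h-1)^2/4\rfloor$. Its maximum is $\lfloor n^2/3\rfloor$, attained at $h=\lfloor2n/3\rfloor$ if $k$ is at least this number.

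(3) For $\mu=(1^r,0^{n-r})$ we get $\dim X(\mu,1)=r(2n-r)$.
\end{remark}

\subsection{Split groups}
Kostant's cascade $\mathcal C\subset\Phi^+$ is obtained by taking the highest root of each irreducible component and repeating the procedure with the roots orthogonal to those already chosen. For a highest root $\theta$, the inversions of $s_\theta$ are the positive roots not orthogonal to $\theta$, and there are $\<\theta^\vee,2\rho\>-1$ of them. So $w_0$ is the product of the commuting reflections $s_\b$ for $\b\in\mathcal C$, and
\begin{equation}\label{casc}
\ell_R(w_0)=\sharp\mathcal C,\qquad\ell(w_0)=\sum_{\b\in\mathcal C}\ell(s_\b),\qquad\ell(s_\b)=\<\b^\vee,2\rho\>-1.
\end{equation}
Length additive factorizations of this kind are used in \cite{MV} and \cite{Sa} to compute weights in the quantum Bruhat graph.

Let $\Sigma$ be the set of sums $\sum_{\b\in B}\b^\vee$, where $B\subset\mathcal C$ contains all the non-simple roots of $\mathcal C$. Listing the cascade in each type shows that the smallest element of $\Sigma$ is the coweight $\g_\bG$ of the introduction. Being a sum of distinct positive coroots, it satisfies $\g_\bG\le2\rho^\vee$.

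\begin{theorem}\label{mainG}
Let $\mu$ be dominant and let $\g\in\Sigma$ be such that $\mu-\g$ is dominant. Then $c(\mu,b)=c_\bG$ for every $[b]\in B(\bG,\mu)$ with $\nu_b\le\mu-\g$.
\end{theorem}
\begin{proof}
Let $\g=\sum_{\b\in B}\b^\vee$, $x=\prod_{\b\in B}s_\b$ and $\l=\mu-\g$. By \eqref{casc}, removing the factors of $x$ one at a time gives a path of weight $\g$ from $x$ to $1$. So $xt^\l\in\Adm(\mu)$ by \eqref{crit}. By Proposition \ref{mono} and Lemma \ref{lower},
\[
c(\mu,b)\ge c(\mu,t^\l)\ge\ell(x)-\<\g,\rho\>=\sum_{\b\in B}(\<\b^\vee,\rho\>-1).
\]
Simple roots contribute $0$ to such a sum, so it equals $c_\bG$ by \eqref{casc}. The opposite inequality is Lemma \ref{upper}.
\end{proof}

\subsection{Sharpness of the hypotheses}\label{sharp}
Suppose that $c(\mu,b)=c_\bG$. Choose $w=xt^\l z\i\in\Adm(\mu)$, written as in \S\ref{adm}, with $\dim X_w(b)=\dim X(\mu,b)$. Put $\eta=\eta(w)=w_0u$. All inequalities in the proof of Lemma \ref{upper} are then equalities. So

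(a) equality holds in \eqref{vir}, $\mu=\l+\wt(x,z)$, and $d_\Gamma(x,z)=\ell_R(\eta)=\ell_R(w_0)-\ell(u)$.

In particular, a reduced word for $u\i$ is part of a shortest factorization of $w_0$ into reflections. Hence

(b) $u$ is a product of reflections in pairwise orthogonal simple roots negated by $w_0$.

\begin{remark}
Assume that $\bG$ is not of type $F_4$ or $C_n$ with $n\ge3$. By inspection, the number of roots in (b) is at most the number of simple roots in $\mathcal C$. So $\ell_R(\eta)$ is at least the number of non-simple roots in $\mathcal C$, which is $\<\g_\bG,\rho\>-c_\bG$. Let $b=t^{\mu-\g}$ with $\mu-\g$ dominant. By \eqref{len} and \eqref{newton}, $\<\g,\rho\>+c_\bG\le\<\g,2\rho\>-\ell_R(\eta)$. Thus $\<\g,\rho\>\ge\<\g_\bG,\rho\>$. In these types, therefore, $\g_\bG$ cannot be replaced by a smaller element of the coroot lattice in the condition $\mu\ge\nu_b+\g_\bG$.
\end{remark}

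For $\SL_n$, the condition on $\mu$ in Theorem \ref{mainG} is necessary. Here $\Sigma=\{\g_\bG\}$ for odd $n$, and $\Sigma=\{\g_\bG,2\o_m\}$ for $n=2m$.

\begin{proposition}
Let $\bG=\SL_n$ with $n\ge3$. Then $c(\mu,b)=c_\bG$ for some $[b]\in B(\bG,\mu)$ if and only if $\mu-\g$ is dominant for some $\g\in\Sigma$.
\end{proposition}
\begin{proof}
One direction is Theorem \ref{mainG}. For the other, we may take $b=1$ by Proposition \ref{mono} and Lemma \ref{upper}. Let $w$ be as above. By (b), either $u=1$, or $n=2m$ and $u=s_m$. By (a) and Proposition \ref{fold}, $\psi(w)\ge\ell(\eta)$. From the definition of $\Psi_w$, it consists of the roots $x\a$ with $\a>0$ and
\[\tag{c}
\<\l,\a\>+[x\a<0]-[z\a<0]\ge1.
\]
If $u=s_m$, then $\bar w=x\eta x\i$ fixes $x\a_m$, so this root is not counted in $\psi(w)$. It follows that (c) holds for all $\a>0$, except possibly for $\a_m$ when $u=s_m$.

Let $l=\ell_R(\eta)$ and $\b_j=\e_j-\e_{n+1-j}$. By (a), a shortest path from $x=z\eta$ to $z$ uses each of the orthogonal roots $\b_1,\dots,\b_l$ exactly once. So
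\[
\mu=\l+\sum_{j\le l}[z\b_j>0]\,\b_j^\vee.
\]

Suppose that $n=2m$ and $u=1$, so that $\b_m=\a_m$ and $x\a_m=-z\a_m$. If $z\a_m>0$, then $\<\mu-\l,\a_m\>=2$. If $z\a_m<0$, then $\<\mu,\a_m\>=\<\l,\a_m\>\ge2$ by (c). In both cases $\mu-2\o_m$ is dominant.

In the remaining cases $\g_\bG=\o_l+\o_{n-l}$. Let $\a\in\{\a_l,\a_{n-l}\}$. Then $\a-\eta\a=\b_l$ and $\<\mu,\a\>=\<\l,\a\>+[z\b_l>0]$. If $\<\l,\a\>=0$, then (c) gives $z\a>0$ and $z\eta\a<0$, so $z\b_l>0$. Hence $\<\mu,\a\>\ge1$, and $\mu-\g_\bG$ is dominant.
\end{proof}

\end{document}
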